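# Efficient Testability of Matroid Freeness Ends at a Finite Level

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matroid freeness properties of Boolean functions are now known to be testable with a number of queries that depends only on the distance parameter $\varepsilon$. It is much less clear when this number is polynomial in $1/\varepsilon$. The polynomial method gives such a bound for triangle-freeness, which is the bottom level of the infinite hierarchy of $M(K_d)$-freeness properties.

We show that polynomial testability stops at a finite level of this hierarchy. There is a constant $D$ such that *every* matroid freeness property containing $M(K_D)$-freeness, monotone or not, requires $2^{(\log 1/\varepsilon)^{1.3}}$ queries, even for adaptive testers with two-sided error. Consequently, only finitely many labeled complete graphs and labeled projective geometries define polynomially testable properties. The proof is a reduction from testing triangle-freeness in dense graphs. Its main ingredient is a communication protocol in which the edges of a fixed clique use a shared key to verify, with sublinear communication, that they share a key twice as long.

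## 1 Introduction

A property tester must tell objects that have a property from objects that are $\varepsilon$-far from it, after reading only a few bits. Kaufman and Sudan [KS08] proposed linear invariance as the reason why so many properties of functions $f:\mathbb F_2^n\to\{0,1\}$ have such testers. The qualitative part of this program, pursued in [Gre05, BCSX09, BGS10], was completed for oblivious one-sided testers by Tidor and Zhao [TZ19]. These proofs use regularity lemmas and give enormous bounds. This leaves the question, raised explicitly in [BGRS12], of which properties can be tested with $\mathrm{poly}(1/\varepsilon)$ queries.

### 1.1 Matroid Freeness and Polynomial Testability

**Definition 1.1 (Matroid freeness).** A *matroid constraint* $(M,\sigma)$ consists of a nonempty set $M\subseteq\mathbb F_2^r\setminus\{0\}$ and a labeling $\sigma:M\to\{0,1\}$. A function $f$ *contains* $(M,\sigma)$ at a linear map $L:\mathbb F_2^r\to\mathbb F_2^n$ if $f(L(u))=\sigma(u)$ for all $u\in M$. It is *$(M,\sigma)$-free* if there is no such $L$. A *matroid freeness property* is freeness from every member of a nonempty, possibly infinite, collection of constraints.

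Bhattacharyya, Grigorescu, Nordström and Xie [BGNX10] singled out two families as the building blocks of these properties. They are the labelings of the complete graphic matroid $M(K_d)=\{\mathbf e_i+\mathbf e_j:1\le i<j\le d\}$ and of the full matroid $F_d=\mathbb F_2^d\setminus\{0\}$. Write $\mathcal A_d$ for $(M(K_d),1^*)$-freeness, where $1^*$ is the all-ones labeling. They proved that
$$\mathcal A_3=\mathcal A_4\subsetneq\mathcal A_5\subsetneq\mathcal A_6\subsetneq\cdots .$$

The property $\mathcal A_3$ is triangle-freeness. After a series of polynomial lower bounds [BX10, FK14], Fox and Lovász [FL17] proved that it is polynomially testable, and this was extended to longer cycles in [FLS18]. All published lower bounds that we know for a single constraint over $\mathbb F_2$ are polynomial.

For dense graphs the picture is different. Alon [Alo02] showed that $H$-freeness is polynomially testable with one-sided error only when $H$ is bipartite. Alon and Shapira [AS06] showed that induced $H$-freeness is polynomially testable for only finitely many $H$. Both proofs rest on Behrend's dense progression-free sets [Beh46], and the polynomial method rules out such sets in vector spaces over a fixed finite field.

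### 1.2 Summary of Our Results

We prove that large patterns over $\mathbb F_2$ nevertheless behave as they do in graphs.

**Theorem 1.2 (First main theorem).** *There is an absolute constant $D$ with the following property. Let $\mathcal P\supseteq\mathcal A_D$ be a matroid freeness property, let $\varepsilon$ be sufficiently small, and let $n$ be sufficiently large in terms of $\varepsilon$. Suppose that an algorithm accepts every function in $\mathcal A_D$, and rejects every function $\varepsilon$-far from $\mathcal P$, with probability at least $2/3$. Then it makes at least $2^{(\log 1/\varepsilon)^{1.3}}$ queries.*

The algorithm may be adaptive and may err on both sides. In particular, the bound holds for every tester for $\mathcal P$. By [FL17], the statement is false for $D=4$.

Ramsey's theorem then gives an analogue of the theorem of Alon and Shapira.

**Theorem 1.3 (Second main theorem).** *For every $d\ge 4^D$ and every labeling $\sigma$, the same lower bound holds for testing $(M(K_d),\sigma)$-freeness and for testing $(F_d,\sigma)$-freeness. Thus only finitely many of these properties are polynomially testable.*

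Sampling random linear maps tests for a constraint. Hence none of these constraints has a removal lemma with polynomial bounds.

Both theorems come from a reduction, stated formally as Lemma 5.1.

**Theorem 1.4 (Third main theorem (informal)).** *Testing triangle-freeness of a tripartite graph with parts of size $2^\ell$ reduces to the problem in Theorem 1.2. The number of queries changes by a constant factor, and the distance parameter changes polynomially and by a factor $2^{-o(\ell)}$.*

### 1.3 Organization of This Paper

Section 2 fixes notation and explains the role of communication protocols. Section 3 gives the two protocols that we need. Section 4 combines them to simulate a graph inside a clique matroid, and Section 5 derives the lower bounds. Section 6 lists what remains open.

## 2 Preliminaries and Motivation

Logarithms are to base 2. For a finite set $\Omega$, let $E(\Omega)$ be the $\mathbb F_2$-space of even subsets of $\Omega$. We identify the complete graphic matroid on $\Omega$ with the set of *edges* $uv=\{u,v\}$ in this space.

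**Observation 2.1.** *If $|\Omega'|=2^N$ and a linear map $\phi$ on $E(\Omega')$ is nonzero on every edge, then $\phi$ is injective on $E(\Omega)$ for some $\Omega\subseteq\Omega'$ of size $N$.*

*Proof.* Fix $u\in\Omega'$. The $2^N$ points $\phi(\{u\}\triangle\{v\})$ are distinct, so some $N$ of them are affinely independent. □

The *collision probability* of a random variable is $\mathrm{cp}(Y)=\sum_y\Pr[Y=y]^2$. By Cauchy–Schwarz,
$$\Pr[Y\in Z]\le\sqrt{|Z|\,\mathrm{cp}(Y)}.\tag{2.1}$$

In our protocols, the players are the edges of a set $\Omega$ of constant size $N$. An *input* is a linear map $z:E(\Omega)\to V$, and the edge $e$ sees only $z(e)$. The players write on a common blackboard according to deterministic rules, and any of them may reject.

Fix an accepting transcript, and let $A_e\subseteq V$ be the set of values on which $e$ behaves as in that transcript and does not reject. An input produces this accepting transcript if and only if $z(e)\in A_e$ for all $e$. A protocol therefore gives sets in which every copy of $M(K_N)$ has a prescribed form. This use of protocols is familiar from the study of Ruzsa–Szemerédi graphs [LPS19, AS20].

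We also need these copies to be hard to destroy. For that we will exhibit a random accepted input for which $z(S)$ has small collision probability for *every* nonzero $S\in E(\Omega)$. Controlling all $S$, rather than only the edges, is what lets us handle an arbitrary constraint around the clique.

## 3 A Method for Verifying Linear Relations Cheaply

### 3.1 The High-Level Idea

In a uniformly random input, any two edges see independent values. In a graph, two edges of a triangle both know the name of their common vertex. To simulate a graph, we must verify that edges share long strings while communicating far fewer bits than they share. We do so by repeating three steps.

1. The edges start with a *key* of three $m$-bit strings. Each edge knows two of them.
2. They use the key to verify that, on certain subcliques, a fresh part of the input is a prescribed function of the key. This has the effect of contracting those subcliques, so some edges become parallel and share new strings.
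3. They use the new strings to distribute a key of length $2m$.

Throughout, $m\ge N$ is a power of two, and $m$-bit strings are identified linearly with elements of $\mathbb F=\mathbb F_{2^m}$. We fix $\mathbb F_2$-independent elements $p_u\in\mathbb F$, one for each $u\in\Omega$. Constants may depend on $N$.

### 3.2 Pinning a Block

**Definition 3.1 (Block).** A *block* is a set $B\subseteq\Omega$ with a partition $B=B^0\cup B^1$ and a *type* for each of its edges. Edges inside $B^0$ or $B^1$ have type $O$. The other edges are divided into types $I$ and $J$, and each of these two types forms a connected spanning subgraph of $B$.

**Definition 3.2 (Key).** A *key* is a triple $(s,t,b)\in\mathbb F^3$. The edges *hold* the key if type $I$ knows $(s,b)$, type $J$ knows $(t,b)$, and type $O$ knows $(s,t)$.

Put $w=\lfloor(\log m)/4\rfloor$ and $R=2^w$. Cut strings into chunks of $R$ bits, and define $a=t-s \bmod 2^R$ in each chunk. The *offset* of $u\in B$ is
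$$o_B(u)=a\cdot\mathbf 1[u\in B^1]+bp_u\in\mathbb F.$$
A linear map $z:E(\Omega)\to\mathbb F$ is *pinned on $B$* if $z(uv)=o_B(u)+o_B(v)$ for every edge of $B$.

**Observation 3.3.** *Let $z$ be pinned on $B$, and let $e$ be an edge of $B$. When the two strings held by $e$ are fixed, $z(e)$ is a bijective function of the third.*

Indeed, for $e=uv$ the value is $b(p_u+p_v)$ for type $O$, and $a+b(p_u+p_v)$ otherwise. So no edge can predict its pinned value, and an edge that sees this value learns the whole key.

**Lemma 3.4.** *Edges holding a key can decide without error whether $z$ is pinned on $B$. For a uniformly random key, the expected communication is $O(m^{3/4}\log m)$.*

The protocol lets the types $I$ and $J$ bid against each other for each bit. As in the two-envelope paradox, the bids are on an exponential scale and neither side knows which bid is larger.

Fix a chunk and a bit position $0\le i<R$, and let $s,t,a$ now denote the integers in that chunk. Let $a_{>i}$ be $a$ with bits $0,\dots,i$ cleared. Put $h=\min(R,i+w)$ and $l=\max(0,i-w)$, and define
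$$\tau(x)=\lfloor (x\bmod 2^h)/2^l\rfloor,\qquad \alpha=\tau(s+a_{>i}+2^i),\qquad\beta=\tau(t).$$
Note that $0\le\alpha,\beta<R^2$. Call the position *regular* if either $a_i=0$ and $\alpha>\beta$, or $a_i=1$ and $\alpha<\beta$.

**Claim 3.5.** *For a uniformly random key, the expected number of irregular positions in a chunk is at most 5.*

We first deduce the lemma.

*Proof of Lemma 3.4.* Each edge $e=uv\in I\cup J$ computes $y_e=z(e)+b(p_u+p_v)$. By connectivity, $z$ is pinned on $B$ exactly when all the $y_e$ equal $a$.

We use the following fact about any one bit position. If the bit of $y_e$ equals $\xi$ for all $e\in I$, or for all $e\in J$, then it equals $\xi$ for all $e\in I\cup J$. To see this, note that since $I\cup J$ is bipartite, the bit plus $\xi$ has the form $x_u+x_v$. It vanishes on a connected spanning subgraph, so $x$ is constant.

One edge of type $O$ acts as referee. It announces the irregular positions and the bits of $a$ there, and each $e\in I\cup J$ checks these against $y_e$.

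Put $\Lambda=N^2$. For each $i$, the edge $e$ then announces the following integer, where the sum is over the chunks in which $i$ is regular:
$$\sum\Lambda^{\alpha_e}\,y_{e,i}\quad\text{if }e\in I,\qquad\qquad\sum\Lambda^{\beta}\,(1-y_{e,i})\quad\text{if }e\in J.$$
Here $\alpha_e$ is $\alpha$ computed with $y_e$ in place of $a$. For each $i$, the referee checks that the total is what it would be if every $y_e$ were $a$. Pinned maps clearly pass.

Conversely, suppose that all checks pass. We show by downward induction on $i$ that $y_{e,i}=a_i$ in every chunk. The induction hypothesis gives $\alpha_e=\alpha$. Consider a chunk in which $i$ is regular.

* If $a_i=0$, the correct bits contribute $|J|\Lambda^\beta$. Any other bits include a 1 on some edge of $I$, and so contribute at least $\Lambda^\alpha>|J|\Lambda^\beta$.
* If $a_i=1$, the correct bits contribute $|I|\Lambda^\alpha$. Any other bits include a 0 on some edge of $J$, and so contribute at least $\Lambda^\beta>|I|\Lambda^\alpha$.

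An incorrect chunk would thus make the total too large. The irregular positions were checked directly, so the induction is complete.

By Claim 3.5, the referee's list has expected length $O((m/R)\log m)$. The sums take $O(R(R^2+\log m))$ bits. Since $R=\Theta(m^{1/4})$, the bound follows. □

*Proof of Claim 3.5.* Put $x=s+a_{>i}+2^i$ and $\delta=(a\bmod 2^{i+1})-2^i$, so that $t\equiv x+\delta\pmod{2^R}$. Then $\delta$ is uniform on the integers in $[-2^i,2^i)$, and $\delta\ge0$ exactly when $a_i=1$. Moreover, $x\bmod 2^R$ is uniform and independent of $\delta$.

The position is regular whenever $|\delta|\ge2^l$ and $(x\bmod2^h)+\delta\in[0,2^h)$. It is therefore irregular with probability at most $2^{l-i}+2^{i-h}$. Summing over $i$ gives at most $(R2^{-w}+2)+(R2^{-w}+1)=5$. □

### 3.3 Checking a Sum

The second protocol is a minor variant of a known one. It is Behrend's sphere argument [Beh46], as used by Chandra, Furst and Lipton [CFL83] and made explicit in [LPS19].

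**Lemma 3.6.** *Suppose that a recipient knows $y_1,y_2,y_3\in\mathbb Z_{2^m}$, and that for $i=1,2,3$ the $i$th of three dealers knows $y_i$ and a common value $\mu$. They can decide whether $y_1+y_2+y_3\equiv\mu\pmod{2^m}$ with $O(\sqrt m)$ bits.*

*Proof.* Write $\vec y$ for the digit vector of $y$ in base $2^k$, where $k=\Theta(\sqrt m)$ divides $m$. Let $\nu=y_1+y_2+y_3\bmod 2^m$. Then $\vec\nu=\sum_i\vec y_i-\kappa$, where $\kappa$ is determined by the carries.

The recipient announces the carries and $\|\vec\nu\|^2$, and dealer $i$ announces $\langle\vec y_i,\vec\mu\rangle$. A dealer can now check whether
$$\|\vec\nu-\vec\mu\|^2=\|\vec\nu\|^2-2\sum_i\langle\vec y_i,\vec\mu\rangle+2\langle\kappa,\vec\mu\rangle+\|\vec\mu\|^2$$
is zero. □

## 4 Simulating a Graph Inside a Clique Matroid

The goal of this section is the following theorem.

**Theorem 4.1 (Simulation theorem).** *There are a set $\Omega$ of constant size $N$ and edges $e_1,e_2,e_3$ such that the following holds. For every large power of two $\ell$, there are an $\mathbb F_2$-space $V$, sets $A_e\subseteq V$, and maps $g_1,g_2,g_3:V\to(\{0,1\}^\ell)^2$ with the two properties below. Here a linear map $z:E(\Omega)\to V$ is called accepted if $z(e)\in A_e$ for every edge $e$.*

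1. *Every accepted $z$ has a triple $x(z)=(x_1,x_2,x_3)$ such that $g_i(z(e_i))=(x_j)_{j\ne i}$ for $i=1,2,3$.*
2. *Let $\mathcal T$ be a set of at least $\gamma4^\ell$ triples of $\ell$-bit strings, no two of which agree in two positions. Then there is a random accepted $z$ with $x(z)\in\mathcal T$ such that, for every nonzero $S\in E(\Omega)$,*
$$\mathrm{cp}(z(S))\le 2^{O(\ell^{3/4}\log\ell)}\gamma^{-2}/|V|.$$

### 4.1 A Network of Blocks

Each new key will consist of six *messages* $\mu_1,\dots,\mu_6$, two for each of $s,t,b$. An edge is *entitled* to message $j$ if its type holds the corresponding string. Thus each message has exactly one type that is not entitled to it.

**Lemma 4.2.** *There is a finite set $\Omega$ with a family of blocks such that the following hold.*

1. *Every edge lies in exactly one block, and so has a type. There are twelve disjoint special blocks $H_1,H_1',\dots,H_6,H_6'$. The other blocks are called lines.*
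2. *Every edge between $H_j$ and $H_j'$, called a $j$-root, is entitled to message $j$.*
3. *Call $(j,e)$ a request if $e$ is entitled to $j$ and is not a $j$-root. The requests can be ordered so that each has an orientation $e=vw$, three distinct lines $\theta_1,\theta_2,\theta_3$ containing $w$ but not $v$, and points $u_i\in\theta_i$. For each $i$, either $vu_i$ is a $j$-root or $(j,vu_i)$ is an earlier request. No pair $(v,\theta_i)$ is used by two requests.*
4. *There are points $v_1,v_2,v_3$ whose three edges lie in distinct lines, none of which is used by a request.*

*Proof.* Let $k$ be large and $\Omega=\mathbb F_8^{12(k+1)}$. Divide the coordinates into twelve groups of $k+1$. Each group gives a special block, consisting of the vectors supported on that group whose first coordinate in it is 1. These blocks have size $K=8^k$, and $N=(8K)^{12}$. Call their points *hubs*. The lines are the affine lines not contained in a special block.

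Since the groups are disjoint, a line contains at most two hubs. Also, a point $v\notin H_j\cup H'_j$ lies on at most one line meeting both blocks, because $v=\rho h+(1-\rho)h'$ determines $\rho$, $h$ and $h'$.

Split each block into equal halves. For $c\ge4$, the graph $K_{c,c}$ has two edge-disjoint Hamiltonian cycles, so types can be assigned. On a line this gives 8, 8 and 12 edges of types $I$, $J$ and $O$. Permute the points of each line independently at random. If the line contains a $j$-root, condition on that edge being entitled to $j$. A line contains at most one root, so items 1 and 2 hold.

Fix $j$ and $v\notin H_j\cup H_j'$. At least $K-1$ of the edges from $v$ to $H_j$ lie on distinct unconditioned lines, and each of these is entitled to $j$ with probability at least $4/7$. Hoeffding's inequality and a union bound give a choice of types in which, for all $j$, every $v\notin H_j$ has at least $K/2$ entitled edges to $H_j$. For $v\in H_j'$ this holds by item 2.

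We put first the requests $(j,e)$ in which $e$ meets $H_j$. For these, write $e=vw$ with $v\in H_j$, and set $U=H_j'$. For the other requests, orient $e=vw$ arbitrarily, and let $U$ consist of those $u\in H_j$ for which $vu$ is entitled to $j$. In both cases $vu$ is a root or an earlier request for every $u\in U$.

The point $w$ lies outside the special block containing $U$. Hence the blocks through $w$ and $u$, for $u\in U$, are distinct lines, and at most one of them contains $v$. Each request thus has at least $K/2-1\ge 3\cdot 48$ candidate pairs $(v,\theta)$. A pair is a candidate for at most $6\cdot8=48$ requests, so Hall's theorem gives item 3.

Every line used contains a hub. With probability tending to 1 as $k$ grows, three random points are not collinear and their three lines contain no hub. This gives item 4. □

### 4.2 The Protocol

A *site* is either a line or a *root site* $H_j\cup H_j'$. There is one round for each $m=m_0,2m_0,\dots,\ell$, where $m_0=N$. The space $V$ has one coordinate in $\mathbb F_{2^m}$ for each round $m$ and each site $\theta$. Within a round, we write $z_\theta$ for the corresponding component of the input.

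Suppose that $z_\theta$ is pinned on the block or blocks of $\theta$. Then there are unique *variables* $X_{v,\theta}$, for $v\notin\theta$, such that for a line
$$z_\theta(S)=\sum_{u\in S\cap\theta}o_\theta(u)+\sum_{v\in S\setminus\theta}X_{v,\theta}.\tag{4.1}$$
At the $j$th root site the same formula holds, with the offsets of $H_j$ and $H_j'$ and with an additional term $|S\cap H_j'|\,\mu_j$. This defines the message $\mu_j$. Given the key, an edge $vu$ with $u$ on the line $\theta$ can read $X_{v,\theta}$, and a $j$-root can read $\mu_j$.

For each pair $(v,\theta)$ used by a request, we write $X_{v,\theta}=\lambda_{v,\theta}\,y_{v,\theta}$. The $\lambda_{v,\theta}\in\mathbb F^*$ are public *multipliers*, chosen below, and we call $y_{v,\theta}$ a *share*. All other variables are *spare*.

The key of the first round is zero. In each round the edges do the following.

1. They verify by Lemma 3.4 that every $z_\theta$ is pinned on its blocks. By Observation 3.3, every edge now knows the whole key.
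2. They process the requests in order. For a request $(j,vw)$, the recipient $vw$ and the dealers $vu_1,vu_2,vu_3$ verify by Lemma 3.6 that the three shares, read as integers, sum to $\mu_j$ modulo $2^m$. The recipient now knows $\mu_j$.
3. They take the concatenations $(\mu_1\mu_2,\ \mu_3\mu_4,\ \mu_5\mu_6)$ as the next key.

By induction, on any input that is not rejected, the edges hold a common key at the start of every round. Each edge computes its strings from its own value alone.

In the last round, let $x_i$ be the spare variable of $v_i$ at the line through the other two points of Lemma 4.2(4). Let $e_i$ be the edge joining those two points. Then $e_i$ can read $x_j$ for both $j\ne i$, and we let $g_i$ be this computation.

### 4.3 Honest Inputs Are Well Spread

An *honest input* is generated round by round. Choose the messages and the spare variables uniformly and independently. For each request, independently choose its three shares uniformly subject to having the correct sum. Then define $z$ by (4.1) and its analogue at the root sites. Honest inputs are never rejected.

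**Claim 4.3.** *The multipliers can be chosen so that an honest input satisfies $\mathrm{cp}(z(S))\le\ell^{O(1)}/|V|$ for every nonzero $S\in E(\Omega)$.*

*Proof of Theorem 4.1.* Fix such multipliers. Every key after the first is uniform, so the transcript of an honest input has expected length $c=O(\ell^{3/4}\log\ell)$. By Markov's inequality and the pigeonhole principle, some transcript has probability at least $2^{-2c-2}$. Let the sets $A_e$ be those of this transcript. Item 1 was shown in Section 4.2.

Condition the honest input on this transcript. Collision probabilities grow by a factor $2^{O(c)}$. The transcript does not depend on the spare variables, so they remain uniform and independent of everything else.

Now replace $(x_1,x_2,x_3)$ by a uniform element of $\mathcal T$. The input is still accepted, and it remains to bound the effect on $z(S)$.

Let $\theta_i$ be the line containing $e_i$. If $S\setminus\theta_1=\{v_1\}$ and $S\setminus\theta_2=\{v_2\}$, then $S\subseteq\{v_1,v_2,v_3\}$. Since $|S|$ is even, this gives $v_3\notin S$. So there is always some $i$ with $S\setminus\theta_i\ne\{v_i\}$.

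For this $i$, either $x_i$ does not appear in $z(S)$, or it is added to another spare variable of the same site. The law of $z(S)$ given the triple therefore does not depend on $x_i$. The other two strings take any given pair of values with probability at most $\gamma^{-1}4^{-\ell}$. Hence the replacement multiplies each probability $\Pr[z(S)=y]$ by at most $\gamma^{-1}$, which proves item 2. □

*Proof of Claim 4.3.* Choose all multipliers in all rounds independently and uniformly. Generate two honest inputs $z,\tilde z$ with the same multipliers and otherwise independent choices. There are only constantly many $S$, so it suffices to prove that $\Pr[z(S)=\tilde z(S)]\le\ell^{O(1)}/|V|$ for each of them.

Say that $S$ *touches* $X_{v,\theta}$ if $v\in S\setminus\theta$. Each site $\theta$ is of one of four kinds.

* It is a *loop* if $S\subseteq\theta$ and $S$ meets each block of $\theta$ evenly.
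* It is *exposed* if $S\subseteq\theta$ and it is not a loop. Then it is a root site, and $z_\theta(S)$ is $\mu_j$ plus a function of the key.
* It is *masked* if $S$ touches a spare variable there.
* Otherwise it is *active*. Then it is a line at which $S$ touches at least one share and no spare variable.

Two blocks have at most one common point, and the root sites are disjoint. Hence there is at most one loop. For the same reasons, if $|S|\ge4$ and there is a loop, then no site is exposed.

**One round.** Condition on the messages of all rounds in both inputs. The rounds are then independent. Fix one, and put $q=2^m$. Say that a site *collides* if $z_\theta(S)=\tilde z_\theta(S)$.

Each masked site collides with probability $1/q$, independently of the other sites. Given the shares, consider an active site at which some touched share differs between the two inputs. It collides with probability at most $1/(q-1)\le2/q$ over its own multipliers.

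Next fix a set $T$ of active sites. We bound the probability that all shares touched at these sites agree in the two inputs. Give each share touched at $\theta\in T$ the weight $1/|S\setminus\theta|$, so that the total weight is $|T|$.

Suppose that a request $(j,vw)$ has $k$ such shares, with total weight $\omega\le k$. They agree with probability $q^{-k}$ if $k\le2$, and with probability $q^{-2}\mathbf 1[\mu_j=\tilde\mu_j]$ if $k=3$. This is at most $q^{-\omega}$ unless $\omega>2$.

If $\omega>2$, then two of the shares have weight 1, say $S\setminus\theta_1=S\setminus\theta_2=\{v\}$. As $\theta_1\cap\theta_2=\{w\}$, this forces $S=vw$. In that case the probability is at most $q^{-\omega}(1+q\mathbf 1[\mu_j=\tilde\mu_j])$.

Multiply these bounds over the requests, and sum over the constantly many choices of $T$. If there are $\Theta$ sites, then all sites of the round collide with probability at most
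$$O(1)\cdot q^{-\Theta}\,P_m\,Q_m .$$
Here $Q_m$ is $q$ times the indicator that the loop collides, or 1 if there is no loop. The product $P_m$ has a factor $1+q\mathbf 1[\mu_j=\tilde\mu_j]$ for each request $(j,S)$. It also has, for each exposed site, $q$ times the indicator that this site collides.

**Averaging over the messages.** We pair $P_m$ with $Q_{2m}$, putting $Q_{2\ell}=1$. Condition on the messages of the rounds before $m$. The factors of $P_m$ concern different messages, and each has mean at most 2. Hence $\mathbb E P_m\le2^6$. We claim that also $\mathbb E[P_mQ_{2m}]\le2^6$. There is nothing to prove if $m=\ell$ or if there is no loop.

* If $S$ is an edge, then $P_m$ involves only messages to which $S$ is entitled. Fix these, together with all the messages of $\tilde z$ in round $m$. By Observation 3.3, the value of $z$ at the next loop is still uniform. So $Q_{2m}$ has conditional mean 1.
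* If $|S|\ge4$ and there is a loop, then $P_m=1$. The value at the next loop is $b\sum_{u\in S}p_u$ plus a function of $(s,t)$. This is uniform, so $\mathbb EQ_{2m}=1$.

Finally, $Q_{m_0}\le2^{m_0}=O(1)$. Each of the at most $\log\ell$ rounds therefore contributes a constant factor beyond $q^{-\Theta}$. The product of the factors $q^{-\Theta}$ is $1/|V|$, and the claim follows. □

## 5 Lower Bounds for All Large Properties

We now combine the simulation with a hard family of graphs. Take $\Omega$ and $N$ from Theorem 4.1, and put $D=2^N$.

**Lemma 5.1.** *Suppose that every function in $\mathcal A_D$ is $(M,\sigma)$-free. Let $\ell$ be a large power of two, and let $n$ be sufficiently large. To every tripartite graph $G$ whose parts are copies of $\{0,1\}^\ell$ we can assign a function $f_G:\mathbb F_2^n\to\{0,1\}$ such that the following hold, with constants depending only on $(M,\sigma)$.*

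1. *A value of $f_G$ can be computed with $O(1)$ edge queries to $G$.*
2. *If $G$ is triangle-free, then $f_G\in\mathcal A_D$.*
3. *If $G$ has $\gamma4^\ell$ edge-disjoint triangles, then $f_G$ is $\gamma^{O(1)}2^{-O(\ell^{3/4}\log\ell)}$-far from being $(M,\sigma)$-free.*

*Proof.* Let $M\subseteq\mathbb F_2^r$ and $M^1=\sigma^{-1}(1)$. Let $\mathcal C$ be the set of injective linear maps $\iota:E(\Omega)\to\mathbb F_2^r$ that send every edge into $M^1$. The indicator function of $M^1$ contains $(M,\sigma)$, so it is not in $\mathcal A_D$. By Observation 2.1, $\mathcal C$ is nonempty.

For $i=1,2,3$, let $A^G_{e_i}$ consist of those $y\in A_{e_i}$ for which $g_i(y)$ is an edge of $G$ between the two parts other than the $i$th. For all other edges put $A_e^G=A_e$.

Write $\mathbb F_2^n=\mathbb F_2^r\times V^{\mathcal C}\times W$, where $W$ is padding. Define $f_G(u,(y_\iota),w)=1$ if and only if $u\in M^1$ and
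$$y_\iota\in A_e^G\quad\text{for all }\iota\in\mathcal C\text{ and all edges }e\text{ with }\iota(e)=u .$$
This refines the canonical function of [BGNX10]. Item 1 is immediate.

Suppose that $f_G$ contains $(M(K_D),1^*)$ at $L$. The first component of $L$ sends every edge into $M^1$. By Observation 2.1, it restricts to some $\iota\in\mathcal C$ on an $N$-vertex subclique, which we identify with $\Omega$. The $\iota$-component of $L$ then restricts to a linear map $z$ with $z(e)\in A_e^G$ for all $e$. By Theorem 4.1(1), $x(z)$ is a triangle of $G$. This proves item 2.

For item 3, apply Theorem 4.1(2) to the given triangles, and take an independent copy $z_\iota$ of the random map for each $\iota\in\mathcal C$. Extend $z_\iota\circ\iota^{-1}$ to a linear map $z'_\iota:\mathbb F_2^r\to V$, uniformly at random on a complement of the image of $\iota$. Let $z'_W:\mathbb F_2^r\to W$ be a uniformly random linear map, and put
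$$L(u)=\big(u,\ (z'_\iota(u))_{\iota\in\mathcal C},\ z'_W(u)\big).$$

Then $f_G$ always contains $(M,\sigma)$ at $L$. For $u\in M$, the value $z'_\iota(u)$ is either uniform or equal to $z_\iota(S)$ for some $S\ne0$. Hence
$$\mathrm{cp}(L(u))\le\Gamma\,2^{r-n},\qquad\text{where }\Gamma=\big(2^{O(\ell^{3/4}\log\ell)}\gamma^{-2}\big)^{|\mathcal C|}.$$

Suppose that an $(M,\sigma)$-free function differs from $f_G$ on a set $Z$ of size $\eta2^n$. Then $Z$ meets $L(M)$ for every outcome of $L$. By (2.1), $1\le|M|\sqrt{\eta\,2^r\Gamma}$, which is the required bound on $\eta$. □

The hard graphs come from the theorem of Ruzsa and Szemerédi [RS78]. It gives a tripartite graph $G_0$ with parts of size $2^\ell$ and at least $2^{-O(\sqrt\ell)}4^\ell$ triangles, in which every edge lies in exactly one triangle. Such graphs are known to defeat two-sided testers [AS04]. We include a proof because we need a specific number of vertices.

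**Lemma 5.2.** *There are random tripartite graphs $G_{\rm yes}$ and $G_{\rm no}$ with parts of size $2^\ell$ such that $G_{\rm yes}$ is always triangle-free, while $G_{\rm no}$ has $2^{-O(\sqrt\ell)}4^\ell$ edge-disjoint triangles with probability $1-o(1)$. An algorithm making $Q\le2^{\ell/4}$ edge queries distinguishes them with advantage $o(1)$.*

*Proof.* From each triangle of $G_0$, independently keep a uniformly random subset of its edges, of even size for $G_{\rm yes}$ and of odd size for $G_{\rm no}$. Then permute each part at random. No triangle survives in $G_{\rm yes}$. In $G_{\rm no}$, each survives independently with probability $1/4$.

Reveal to the algorithm the original name of each vertex that it mentions. A new name is uniform among at least $2^\ell-2Q$ possibilities. At most $Q^2$ of these complete a triangle of $G_0$ with two earlier names. So a complete triangle is mentioned with probability at most $2Q^3/(2^\ell-2Q)=o(1)$.

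Until this happens, the answers on distinct edges of $G_0$ are independent fair bits under both distributions, and all other answers are 0. □

*Proof of Theorem 1.2.* Choose any constraint $(M,\sigma)$ from the collection defining $\mathcal P$, and apply Lemma 5.1 to the graphs of Lemma 5.2. Then $f_{G_{\rm yes}}\in\mathcal A_D$. With probability $1-o(1)$, the function $f_{G_{\rm no}}$ is $2^{-C\ell^{3/4}\log\ell}$-far from $\mathcal P$, where $C$ depends only on $(M,\sigma)$.

Let $\ell$ be the largest power of two for which this distance is at least $\varepsilon$. For small $\varepsilon$ we have $\ell\ge(\log1/\varepsilon)^{1.32}$. The given algorithm distinguishes the two random graphs with advantage $1/3-o(1)$. It must therefore make $\Omega(2^{\ell/4})$ queries, which exceeds $2^{(\log1/\varepsilon)^{1.3}}$ for small $\varepsilon$. □

*Proof of Theorem 1.3.* Both matroids contain $M(K_d)$. By Ramsey's theorem, $\sigma$ is constant on the edges of some $K_D$. Complementing all functions if necessary, we may assume that this constant is 1. Every function in $\mathcal A_D$ is then free of the constraint, and Theorem 1.2 applies. □

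## 6 Concluding Remarks

We have settled polynomial testability for every matroid freeness property above a fixed level of the hierarchy of [BGNX10], and for all but finitely many of its building blocks. This is not a classification of all constraints. Our constant $D$ is enormous, and the proof says nothing about $M(K_5)$, the Fano plane, or large matroids that contain no large clique.

The smallest blocks in our construction need only two edge-disjoint spanning trees. It would be interesting to know whether having many disjoint bases already forces hardness, for a matroid that has no homomorphism to a proper subset of itself.

Our lower bound is quasi-polynomial, while the upper bound for $\mathcal A_d$ in [BCSX09] is of tower type. Finally, Lemma 3.4 uses the fact that each digit has only two values, and we have not treated odd characteristic.
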